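# A one-coset proof of the Garonzi–Maróti bounds for covering wreath products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garonzi and Maróti bounded the number of proper subgroups needed to cover $S\wr C_m$, where $S$ is a nonabelian finite simple group. We give a short, self-contained proof of their theorem. The lower bound comes from one weighted count on one coset of the base group. The proof also shows that two of their six hypotheses, and part of a third, are unnecessary.

## 1. Introduction

A *cover* of a finite group $X$ is a set of proper subgroups with union $X$, and $\sigma(X)$ is the least size of a cover. Throughout, $S$ is a nonabelian finite simple group, $m\ge2$, and $G=S\wr C_m$. We write $\alpha$ for the number of distinct prime divisors of $m$, and $\ell$ for the smallest one.

**Theorem A** (Garonzi–Maróti [5, Theorem 1.1]). *Let $\Sigma$ be a nonempty subset of $S$ and $\mathcal M$ a nonempty set of maximal subgroups of $S$. For $H\le S$ put $w(H)=|\Sigma\cap H|\,|H|^{m-1}$. Assume:*

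- (0) *$\mathcal M$ is closed under conjugation;*
- (1) *every member of $\mathcal M$ meets $\Sigma$;*
- (2) *every element of $\Sigma$ lies in a member of $\mathcal M$;*
- (3) *no element of $\Sigma$ lies in two members of $\mathcal M$;*
- (4) *$\mathcal M$ contains two non-conjugate subgroups;*
- (5) *with the sum taken over the non-conjugate pairs $(M_1,M_2)\in\mathcal M^2$,*

$$\max\Big\{(1+\alpha)|S|^{m/\ell},\ \max_{H<S,\ H\notin\mathcal M}w(H)\Big\}\le\min\Big\{|S|^{m-2}\sum|\Sigma\cap M_1||\Sigma\cap M_2|,\ \min_{M\in\mathcal M}w(M)\Big\}.$$

*Then, with $\mathcal N$ ranging over the covers of $S$,*

$$\alpha+\sum_{M\in\mathcal M}|S:M|^{m-1}\ \le\ \sigma(G)\ \le\ \alpha+\min_{\mathcal N}\sum_{M\in\mathcal N}|S:M|^{m-1}.$$

### Previous work

The proof in [5] uses Maróti's method of definite unbeatability [6]. It derives a membership criterion for the normalizers of product subgroups and constructs a test set spread over $1+\alpha$ cosets of $S^m$. It then shows that an explicit family of subgroups partitions the test set. Finally, it compares this family with all other maximal subgroups, using a classification that it quotes without proof.

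Later work treats related groups by the same method [3] or by Swartz's weighted refinement of it [7, Lemma 3.1]; see [1]. In [4], cosets that do not induce an $m$-cycle are handled using invariable generation of simple groups, which depends on the classification of finite simple groups. I know of no other proof of Theorem A itself.

### What is new

We prove the following more general lower bound directly. For a function $f$ and a finite set $A$, write $f(A)=\sum_{a\in A}f(a)$.

**Theorem B.** *Let $f:S\to[0,\infty)$ satisfy*

- (a) *$|M|^{m-1}f(M)\le1$ for every maximal subgroup $M$ of $S$;*
- (b) *$(1+\alpha)|S|^{m/\ell}f(s)\le1$ for every $s\in S$.*

*If $T=|S|^{m-1}f(S)$ is at least $1$, then $\sigma(G)\ge\alpha+\lfloor T\rfloor$.*

*Deduction of the lower bound in Theorem A.* By (1)–(3), the sets $\Sigma\cap M$ with $M\in\mathcal M$ partition $\Sigma$. Put $f=1/w(M)$ on $\Sigma\cap M$, and $f=0$ outside $\Sigma$. Then $|M|^{m-1}f(M)=1$ for $M\in\mathcal M$, and $T=\sum_{M\in\mathcal M}|S:M|^{m-1}$ is a positive integer. Also $f\le1/c$, where $c=\min_{M\in\mathcal M}w(M)$. So (5) gives (b), and it gives $|H|^{m-1}f(H)\le w(H)/c\le1$ for every maximal subgroup $H\notin\mathcal M$. Now apply Theorem B. ∎

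Thus conditions (0) and (4), and the sum in (5), can be deleted. Moreover, $H$ in (5) need only range over maximal subgroups, which is how (5) is checked in the applications in [5].

The idea of the proof is to let the cover choose the coset. If a cover omits $k$ of the maximal subgroups containing $S^m$, we pick a coset that misses all the other $\alpha-k$. We give this coset total weight $T$, in such a way that every member of the cover has weight at most $1$, and $k$ of the members meeting it have combined weight less than $1$. These $k$ members make up for the $k$ omitted subgroups.

No membership criterion, partition of a test set or description of diagonal subgroups is needed. We prove the one structural fact that we use, and the proofs rely on no cited result.

Some ingredients have earlier sources. The cover in Section 2 is that of [5], and its reduction to one coset appears in [1]. The lemma in Section 3 is a standard part of the O'Nan–Scott analysis. Weights are used as in [7]. Deleting a member $K$ of a cover of $X$ and applying $|A:A\cap K|\le|X:K|$ to the other members is an idea of Cohn [2]; see also [8]. Here we apply it to $k$ members at once, on disjoint blocks of coordinates.

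### Notation

Write $G=B\rtimes\langle\gamma\rangle$, where $B=S^m$, $\gamma$ has order $m$, and

$$\gamma(x_1,\dots,x_m)\gamma^{-1}=(x_2,\dots,x_m,x_1).$$

Coordinates are indexed modulo $m$. The maximal subgroups containing $B$ are the $\alpha$ subgroups $G_r=B\langle\gamma^r\rangle$, where $r$ is a prime divisor of $m$.

## 2. The upper bound

Let $\mathcal N$ be a cover of $S$, and let $U=1\times S^{m-1}$. For $M\in\mathcal N$, the proper subgroup $M^m\langle\gamma\rangle$ contains $1\times M^{m-1}$, so it has at most $|S:M|^{m-1}$ conjugates under $U$.

As $M$ ranges over $\mathcal N$, these conjugates cover $B\gamma$. Indeed, given $x\in B$, the element $u=(1,\,x_1,\,x_1x_2,\,\dots,\,x_1\cdots x_{m-1})$ of $U$ satisfies

$$u(x\gamma)u^{-1}=(1,\dots,1,\,x_1\cdots x_m)\gamma,$$

and $x_1\cdots x_m$ lies in some $M\in\mathcal N$.

If $g$ lies in no $G_r$, then $gB$ generates $G/B$. The units modulo the order of $g$ map onto the units modulo $m$, so some generator of $\langle g\rangle$ lies in $B\gamma$. Hence $g$ lies in one of the conjugates above. Adding the $\alpha$ subgroups $G_r$ gives a cover of $G$ of size at most $\alpha+\sum_{M\in\mathcal N}|S:M|^{m-1}$. ∎

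## 3. Maximal subgroups

**Lemma.** *Let $H$ be a maximal subgroup of $G$ not containing $B$. Then one of the following holds:*

- *$H$ is of **product type**: $H\cap B=P_1\times\dots\times P_m$ for proper subgroups $P_i$ of $S$ of equal order;*
- *$H$ is **small**: $|H\cap B|\le|S|^{m/\ell}$.*

*Proof.* Put $D=H\cap B$. Since $HB=G$, we have $H=D\langle h\rangle$ for some $h=x\gamma$ with $x\in B$. Let $P_i$ and $D_i$ be the image and kernel of the $i$th projection $D\to S$. Since $h$ normalizes $D$,

$$P_i=x_iP_{i+1}x_i^{-1},\qquad D_i=hD_{i+1}h^{-1}.$$

So the $P_i$ have equal order, $H$ normalizes $P=P_1\times\dots\times P_m$, and $HP\cap B=DP=P$. If $P\ne B$, then maximality gives $HP=H$. Thus $D=P$, and $H$ is of product type.

Now let $P=B$. If two of $D_1,\dots,D_m$ coincide, then the least period $d$ of the sequence $(D_i)$ is a proper divisor of $m$. Hence $D_1\cap\dots\cap D_d=1$ and $|D|\le|S|^d\le|S|^{m/\ell}$.

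Otherwise the $D_i$ are distinct normal subgroups of $D$ of equal order. Fix $i$. For $j\ne i$, the $i$th projection of $D_j$ is nontrivial and normal in $S$, so it equals $S$. Since $S=[S,S]$, the iterated commutator of all the $D_j$ with $j\ne i$ also has $i$th projection $S$, while its other projections are trivial. So $D$ contains every factor of $B$, a contradiction. ∎

## 4. Proof of Theorem B

**The coset.** Take a cover of $G$ by $\sigma(G)$ maximal subgroups. Let $k$ be the number of primes $r\mid m$ for which $G_r$ is not in the cover, and let $n$ be their product ($n=1$ if $k=0$). The coset $C=B\gamma^n$ misses every $G_r$ that is in the cover, because $r\nmid n$ for these $r$. So $C$ is covered by the other $\sigma(G)-\alpha+k$ members.

Suppose that $\sigma(G)<\alpha+\lfloor T\rfloor$. Repeating members if necessary, we obtain

$$C\subseteq H_1\cup\dots\cup H_t,\qquad t=k+\lfloor T\rfloor-1\ \ge k,$$

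where the $H_j$ are maximal subgroups not containing $B$. Since $H_jB=G$, each $H_j\cap C$ is a coset of $H_j\cap B$.

For $g=x\gamma^n\in C$, let $y(g)=(y_1,\dots,y_n)$ consist of the first $n$ coordinates of $g^{m/n}\in B$. Explicitly,

$$y_i=x_ix_{i+n}\cdots x_{i+m-n}.$$

Let $H$ be of product type or equal to $G$, and write $H\cap B=P_1\times\dots\times P_m$. Then

$$y\text{ maps }H\cap C\text{ onto }P_1\times\dots\times P_n,\text{ with all fibres of size }|P_1|^{m-n}.\tag{I}$$

Indeed, $g^{m/n}\in H\cap B$ for $g\in H\cap C$, and multiplying $g$ on the left by $(a_1,\dots,a_n,1,\dots,1)\in H\cap B$ replaces each $y_i$ by $a_iy_i$.

**Deleting $k$ subgroups.** As $n$ is a product of $k$ distinct primes, $n\ge(k+1)!\ge k^2+1$. So we can partition $\{2,\dots,n\}$ into $k$ blocks $I_1,\dots,I_k$, each of size at least $k$. For $1\le j\le k$, let $K_j$ be the projection of $H_j\cap B$ to $S^{I_j}$ if $H_j$ is of product type, and let $K_j=1$ otherwise. Put

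$$Y=\prod_{j=1}^k\big(S^{I_j}\setminus K_j\big)\subseteq S^{n-1},\qquad \rho=\frac{|Y|}{|S|^{n-1}}.$$

(If $k=0$, then $Y$ consists of the empty tuple and $\rho=1$.) Since $S$ has no subgroup of index $2$, we have $|S^{I_j}:K_j|\ge3^k>k(k+1)$. Hence

$$\rho\ \ge\ 1-\frac{k}{3^k}\ >\ \frac{k}{k+1}.\tag{II}$$

Consider a subgroup $A=P_2\times\dots\times P_n$ of $S^{n-1}$, and write $A_j=\prod_{i\in I_j}P_i$. Then

$$\frac{|Y\cap A|}{|A|}=\prod_{j=1}^k\Big(1-\frac1{|A_j:A_j\cap K_j|}\Big)\le\prod_{j=1}^k\Big(1-\frac1{|S^{I_j}:K_j|}\Big)=\rho.\tag{III}$$

**The count.** Give $g\in C$ the weight $f(y_1)/\rho$ if $(y_2,\dots,y_n)\in Y$, and weight $0$ otherwise. Let $W(H)$ be the total weight of $H\cap C$. If $H$ is of product type or equal to $G$, then (I) gives

$$W(H)=|P_1|^{m-1}f(P_1)\cdot\frac{|Y\cap A|}{\rho\,|A|},\qquad\text{where }A=P_2\times\dots\times P_n.$$

In particular, $W(G)=T$. By the Lemma, there are two cases for $H_j$.

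- If $H_j$ is of product type, then $W(H_j)\le1$, by (III) and by (a) applied to a maximal subgroup containing $P_1$. If moreover $j\le k$, then $A_j=K_j$, so $W(H_j)=0$.
- If $H_j$ is small, then (b) and $k\le\alpha$ give
$$W(H_j)\le\frac{|S|^{m/\ell}\max f}{\rho}\le\frac1{(k+1)\rho}.$$
This bound equals $1$ if $k=0$, and by (II) it is less than $1/k$ if $k\ge1$.

So every $H_j$ has weight at most $1$, and the weights of $H_1,\dots,H_k$ sum to less than $1$. Since the $H_j$ cover $C$,

$$T=W(G)\le\sum_{j=1}^tW(H_j)<1+(t-k)=\lfloor T\rfloor,$$

a contradiction. This proves Theorem B and, with Section 2, Theorem A. ∎

**Remark.** The argument also avoids a step of the original proof that appears incomplete. At the end of the proof of [5, Proposition 6.1] (arXiv version), a product-type subgroup built from a maximal subgroup $M$ of $S$ is said to contain exactly $w(M)$ test elements. This counts only the test elements in $B\gamma$, which is justified there for $M\in\mathcal M$. However, if some $M\notin\mathcal M$ contains elements $a,b\in\Sigma$ from non-conjugate members of $\mathcal M$, then $M^m\langle\gamma\rangle$ also contains the test elements $(a,b,1,\dots,1)\gamma^r$ for primes $r\mid m$. No such extra terms arise in a count on one coset.

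## References

1. J. Almeida and M. Garonzi, *On minimal coverings and pairwise generation of some primitive groups of wreath product type*, arXiv:2301.03691.
2. J. H. E. Cohn, *On $n$-sum groups*, Math. Scand. 75 (1994), 44–58.
3. M. Garonzi, *Covering certain monolithic groups with proper subgroups*, arXiv:1211.5345.
4. M. Garonzi, *Covering monolithic groups with proper subgroups*, arXiv:1301.0743.
5. M. Garonzi and A. Maróti, *Covering certain wreath products with proper subgroups*, J. Group Theory 14 (2011), 103–125; arXiv:1211.5342.
6. A. Maróti, *Covering the symmetric groups with proper subgroups*, J. Combin. Theory Ser. A 110 (2005), 97–111.
7. E. Swartz, *On the covering number of symmetric groups of even degree*, arXiv:1410.7524.
8. M. J. Tomkinson, *Groups as the union of proper subgroups*, Math. Scand. 81 (1997), 191–198.
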